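\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Symmetry and classification of stationary states in PT-symmetric chains with alternating gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the discrete nonlinear Schr\"odinger (dNLS) chain of $2N$ sites with alternating gain and loss of strength $\gamma$. Two results are proved for every $N$ and all but finitely many $\gamma$.

First, the chain has only finitely many stationary states that are not PT-symmetric, all frequencies taken together. Hence it has no continuous family of asymmetric states.

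Second, all stationary states of large amplitude are classified, with no symmetry assumed. For $|\gamma|<1$, their number lies between constant multiples of $2.38^N$ and $2.57^N$, whereas the single-cluster branches constructed earlier number $2^{N+1}-2$. The additional branches consist of several clusters separated by empty sites. The lower bound also holds for discrete solitons supported by a PT-symmetric defect in the infinite lattice.
\end{abstract}

\section{Introduction}

A system with balanced gain and loss can have real spectrum if it is invariant under the product of parity and time reversal \cite{BB}, an effect that has been observed in optical waveguides \cite{Ruter}. Nonlinear PT-symmetric systems can also support continuous families of stationary states; see the review \cite{KYZ}. On lattices, such families are usually obtained from the anti-continuum limit \cite{MA,PKF}. This method was adapted to gain and loss in \cite{KPZ,KPT} and has recently been applied to branched lattices \cite{Akramov}.

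Kevrekidis, Pelinovsky, and Tyugin \cite{KPT} studied the dNLS chain of $2N$ sites with alternating gain and loss. Their main theorem gives, for $|\gamma|<1$ and large frequency $E$, a total of $2^N$ PT-symmetric branches on which every site is excited. They also described the branches carried by a shorter central cluster, and found numerically no branch centered elsewhere. Pelinovsky, Zezyulin, and Konotop \cite{PZK} treated general gain profiles. They proved that the $2^{N+1}-2$ single-cluster branches exhaust the PT-symmetric states for large $E$, provided that certain sums of consecutive gain coefficients are nonzero. This hypothesis fails for the alternating chain whenever $N\geq3$. Moreover, both theorems concern only states that are assumed to be PT-symmetric. We remove these two restrictions for the alternating chain.

First, we prove that the symmetry is automatic. For all but finitely many $\gamma$, there are only finitely many asymmetric states over the whole real $E$-axis (Theorem \ref{thm-rigid}). For a quadrimer with another gain profile, Li and Kevrekidis \cite{LK} found asymmetric states that exist only under a relation between the parameters. Yang \cite{Yang1} conjectured, on the basis of formal expansions, that the continuous one-dimensional equation has no asymmetric families, and later found special potentials for which they do exist \cite{Yang2}. A count of equations and unknowns is therefore not conclusive. Our proof combines a parity obstruction at $E=\infty$ with Liouville's theorem on the complex curve of solutions.

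Second, we classify the states for large $E$ by a finite recursion (Theorem \ref{thm-class}). The excited sites form dimers, which may be separated by gaps. Gaps of one site are always allowed, while longer gaps are subject to a balance condition that depends on $\gamma$. The number of states is exponentially larger than $2^{N+1}-2$ (Theorem \ref{thm-count}). Additional branches already occur for $N=3$ and $0<|\gamma|<\frac12$.

The exceptional values of $\gamma$ are algebraic numbers, so both results hold for all $N$ when $\gamma$ is transcendental. We do not determine the exceptional values in general, nor the exact growth rate of the number of states.

Section 2 derives the algebraic identities used throughout. Section 3 treats finite chains in four parts, on symmetry, classification, counting, and examples. Section 4 deals with defects in the infinite lattice, and Section 5 lists open questions.

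\section{Algebraic form of the PT-dNLS equation}

Put $M:=2N$, $S_N:=\{1,\dots,M\}$, and $\eps_n:=(-1)^n$. The PT-dNLS equation is
$$
i\dot u_n=u_{n+1}-2u_n+u_{n-1}+i\gamma\eps_nu_n+|u_n|^2u_n .
$$
Solutions $u_n=w_ne^{-i(E-2)t}$ on the finite chain satisfy
\begin{equation}\label{stat}
Ew_n=w_{n+1}+w_{n-1}+i\gamma\eps_nw_n+|w_n|^2w_n,\quad n\in S_N,\qquad w_0=w_{M+1}=0 .
\end{equation}
A \emph{state} is a solution $(E,{\bf w})$ with $E\in\R$ and ${\bf w}\neq{\bf 0}$, counted up to the gauge transformation ${\bf w}\to e^{i\alpha}{\bf w}$. Let $[P{\bf w}]_n:=w_{M+1-n}$. If ${\bf w}$ solves (\ref{stat}), so does $P\bar{\bf w}$. A state is \emph{PT-symmetric} if it has a representative with ${\bf w}=P\bar{\bf w}$, and \emph{asymmetric} otherwise.

\begin{lemma}\label{lem-shoot}
A state is determined by $E$ and $s:=|w_1|^2>0$. It is PT-symmetric if and only if $|w_1|=|w_M|$.
\end{lemma}

\begin{proof}
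Equation (\ref{stat}) determines $w_2,w_3,\dots$ from $w_1$ and is gauge invariant. This gives the first claim. If $|w_1|=|w_M|$, it follows that $P\bar{\bf w}=e^{i\alpha}{\bf w}$ for some real $\alpha$, and $e^{i\alpha/2}{\bf w}$ is the required representative. The converse is clear.
\end{proof}

The variable $s$ was used for quadrimers in \cite{ZK}. We shall let $s$ and $E$ be complex. Define polynomials $p_n,q_n$ in $(s,E,\gamma)$ by $p_0=q_0=0$, $p_1=q_1=1$, and
\begin{equation}\label{pq}
\begin{aligned}
p_{n+1}+p_{n-1}&=(E-i\gamma\eps_n-sp_nq_n)p_n,\\
q_{n+1}+q_{n-1}&=(E+i\gamma\eps_n-sp_nq_n)q_n .
\end{aligned}
\end{equation}
Set
$$
Z_\gamma:=\{(s,E)\in\C^2:\ p_{M+1}=q_{M+1}=0\}.
$$
For real $\gamma$, the states correspond to the real points of $Z_\gamma$ with $s>0$, through $w_n=\sqrt s\,p_n$ and $\bar w_n=\sqrt s\,q_n$. We introduce the densities, the bond variables, and the accumulated gain by
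$$
\rho_n:=sp_nq_n,\qquad R_n+iJ_n:=sq_np_{n+1},\qquad R_n-iJ_n:=sp_nq_{n+1},\qquad G_n:=\sum_{j=1}^n\eps_j\rho_j .
$$
All of them vanish for $n=0$.

\begin{lemma}\label{lem-id}
For $n\in S_N$, we have $J_n=-\gamma G_n$ and
\begin{align}
\rho_n(E-\rho_n)&=R_n+R_{n-1},\label{id1}\\
R_n^2&=\rho_n\rho_{n+1}-\gamma^2G_n^2,\label{id2}\\
(E-\rho_n)(R_n-R_{n-1})&=\rho_{n+1}-\rho_{n-1}-\gamma^2\eps_n(G_n+G_{n-1}).\label{id3}
\end{align}
If $\gamma\neq0$, then $\rho_{M+1}=R_M=G_M=0$ on $Z_\gamma$.
\end{lemma}

\begin{proof}
Multiply the two equations (\ref{pq}) by $sq_n$ and $sp_n$, respectively. Their sum gives (\ref{id1}), and their difference gives $J_n-J_{n-1}=-\gamma\eps_n\rho_n$. Identity (\ref{id2}) follows from $R_n^2+J_n^2=\rho_n\rho_{n+1}$. By (\ref{pq}) again,
\begin{align*}
2(\rho_{n+1}-\rho_{n-1})&=s(p_{n+1}+p_{n-1})(q_{n+1}-q_{n-1})+s(q_{n+1}+q_{n-1})(p_{n+1}-p_{n-1})\\
&=2(E-\rho_n)(R_n-R_{n-1})-2\gamma\eps_n(J_n+J_{n-1}),
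\end{align*}
which is (\ref{id3}). Finally, $\rho_{M+1}=R_M=J_M=0$ on $Z_\gamma$.
\end{proof}

\begin{lemma}\label{lem-bound}
Let $\gamma\neq0$. On $Z_\gamma$, all of $\rho_n,R_n,G_n$ are $O(1+|E|)$. Every sequence in $Z_\gamma$ with $|E|\to\infty$ has a subsequence along which
\begin{equation}\label{regular}
\rho_n=e_nE+O(1),\qquad R_n/E\to r_n,
\end{equation}
with constants $e_n\in\{0,1\}$ and $r_n\in\C$. Put $e_0=e_{M+1}=0$ and $h_n:=\sum_{j=1}^n\eps_je_j\in\Z$. Then $h_M=0$ and
\begin{equation}\label{r}
r_n^2=e_ne_{n+1}-\gamma^2h_n^2,\qquad 0\leq n\leq M .
\end{equation}
If $s\neq0$ along the subsequence, then some $e_n$ equals $1$.
\end{lemma}

\begin{proof}
Let $m:=\max_n|\rho_n|$. By (\ref{id2}), $|R_n|\leq Cm$ with $C:=(1+|\gamma|^2M^2)^{1/2}$. If $m>0$, then (\ref{id1}) gives $|E-\rho_n|\leq2C$ at a site where the maximum is attained. This proves the last claim and the bound $m\leq|E|+2C$. At every site we now have
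$$
|\rho_n|\,|E-\rho_n|\leq2C(|E|+2C).
$$
One of the two factors is at least $|E|/2$, so the other is bounded as $|E|\to\infty$. Compactness yields (\ref{regular}). The remaining claims are the limits of $G_M=0$ and (\ref{id2}).
\end{proof}

We call a sequence \emph{regular} if $|E|\to\infty$ and (\ref{regular}) holds. A site is \emph{excited} if $e_n=1$ and \emph{empty} if $e_n=0$. Maximal intervals of excited sites are \emph{clusters}, and maximal intervals of empty sites in $S_N$ are \emph{gaps}.

\section{Finite PT-dNLS chains}

We begin by showing that asymmetric states do not form families. This reduces the classification for large $E$ to PT-symmetric states, which we construct by adding one excited site at a time. We then count the branches and list them for $N\leq4$. All constants and thresholds may depend on $N$ and $\gamma$.

\subsection{Stationary states: absence of asymmetric families}

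For $\gamma=0$, the chain has many asymmetric families. The following theorem shows that this is exceptional.

\begin{theorem}\label{thm-rigid}
For every $N$ there is a finite set $\Gamma_N$ of algebraic numbers such that, for real $\gamma\notin\Gamma_N$, equation (\ref{stat}) has only finitely many asymmetric states $(E,{\bf w})$. The set $\Gamma_N$ contains no quotient of two odd integers.
\end{theorem}

The main step is to show that the two ends of the chain are both excited or both empty. We need this for all complex solutions.

\begin{lemma}\label{lem-ends}
Let $\gamma$ be a quotient of two odd integers. Then $e_1=e_M$ for every regular sequence in $Z_\gamma$.
\end{lemma}

\begin{proof}
We may assume that some site is excited. Put $\delta:=1/E$ and $(\hat\rho_n,\hat R_n,\hat G_n):=\delta(\rho_n,R_n,G_n)$. We shall expand the equation $\hat G_M=0$ to second order in $\delta$, passing to subsequences when needed.

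\medskip
{\bf Step 1: the accumulated gain.} Identity (\ref{id1}) reads $\hat\rho_n(1-\hat\rho_n)=\delta(\hat R_n+\hat R_{n-1})$. Hence
$$
\hat\rho_n=e_n+(1-2e_n)\left[\delta(\hat R_n+\hat R_{n-1})+\delta^2(r_n+r_{n-1})^2\right]+o(\delta^2).
$$
Write $T_n:=\hat R_n+\delta r_n^2$. Summation by parts gives
\begin{equation}\label{G}
\begin{aligned}
\hat G_n={}&h_n+\delta\eps_n(1-2e_n)T_n+2\delta\sum_{j=1}^{n-1}\eps_j(e_{j+1}-e_j)T_j\\
&+2\delta^2\sum_{j=1}^n\eps_j(1-2e_j)r_{j-1}r_j+o(\delta^2).
\end{aligned}
\end{equation}
The first sum involves only bonds between an excited and an empty site. On every such bond, $r_j=\pm i\gamma h_j$ by (\ref{r}). Therefore
\begin{equation}\label{G1}
e_n\neq e_{n+1}\quad\Longrightarrow\quad \hat G_n=h_n+i\gamma\mu_n\delta+o(\delta)\quad\mbox{with }\mu_n\in\Z .
\end{equation}
At an empty site, (\ref{id3}) gives
\begin{equation}\label{step}
\hat R_n-\hat R_{n-1}=\delta\left(e_{n+1}-e_{n-1}-2\gamma^2\eps_nh_n\right)+o(\delta).
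\end{equation}

\medskip
{\bf Step 2: interior gaps.} Let $\{a+1,\dots,b\}$ be a gap with $e_a=e_{b+1}=1$. For $a\leq n\leq b$, the integers $h_n$ have a common value $h$. By (\ref{step}), the numbers $r_n$ also have a common value $r=\pm i\gamma h$. Put
$$
\eta:=\sum_{n=a+1}^b\eps_n=\frac{\eps_b-\eps_a}{2}\in\{0,\pm1\}.
$$
Summing (\ref{step}) over the gap, we get $\hat R_b-\hat R_a=-2\gamma^2h\eta\,\delta+o(\delta)$. We claim that
\begin{equation}\label{z}
\hat R_a=r+z\delta+o(\delta),\qquad (z-1)^2\in\Z[\gamma^2].
\end{equation}
By (\ref{id1}), (\ref{id2}), and (\ref{G1}),
$$
\hat R_a^2=(1+o(1))\,\delta\,(\hat R_a+\hat R_{a+1})-\gamma^2\left(h+i\gamma\mu_a\delta+o(\delta)\right)^2 .
$$
If $h\neq0$, then $\hat R_a^2-r^2=2(r-i\gamma^3h\mu_a)\delta+o(\delta)$. Division by $\hat R_a+r\to2r\neq0$ gives (\ref{z}) with $z=1\mp\gamma^2\mu_a$. If $h=0$, then $r=0$, and by (\ref{step}) the quotient $\zeta:=\hat R_a/\delta$ satisfies
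$$
\zeta^2=(2+o(1))\zeta+e_{a+2}-1+\gamma^4\mu_a^2+o(1).
$$
Thus $\zeta$ is bounded, and a subsequence converges to a number $z$ with $(z-1)^2=e_{a+2}+\gamma^4\mu_a^2$. This proves (\ref{z}).

According to (\ref{G}), the bonds $a,b$ and the sites of the gap contribute to $\hat G_M/2$ the amount
$$
\delta(\eps_bT_b-\eps_aT_a)+\delta^2\eta r^2
=2\eta r\,\delta+\eta\left(2z-2\gamma^2h\eps_b-3\gamma^2h^2\right)\delta^2+o(\delta^2).
$$

\medskip
{\bf Step 3: gaps at the ends.} If $e_1=0$, there is a gap $\{1,\dots,b\}$, on which $h_n=r_n=0$. Since $\hat R_0=0$, (\ref{step}) gives $\hat R_b=\delta+o(\delta)$. This gap contributes $\eps_b\delta^2+o(\delta^2)$ to $\hat G_M/2$. If $e_M=0$, then $h_M=\hat R_M=0$ shows in the same way that the gap $\{a+1,\dots,M\}$ contributes $-\eps_a\delta^2+o(\delta^2)$.

Since $\hat G_M=0$ and $T_M=0$, the coefficients of $\delta$ and $\delta^2$ yield
\begin{gather}
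\sum\eta r=0,\label{order1}\\
\pm(1-e_1)\pm(1-e_M)+\sum\eta\left(2z-2\gamma^2h\eps_b-3\gamma^2h^2\right)-\sum_{j:\,e_j=1}\eps_jr_{j-1}r_j=0,\label{order2}
\end{gather}
where the unlabelled sums run over the interior gaps.

\medskip
{\bf Step 4: parity.} Let $\mathcal A$ be the ring of rational numbers with odd denominator. The square of a quotient of odd integers lies in $1+4\mathcal A$; in particular, $\gamma^2\in1+4\mathcal A$. For an algebraic number $x$, let $\tau(x)$ be the mean of its conjugates over $\Q$. This normalized trace is $\Q$-linear. If $x^2\in\mathcal A$, then either $\tau(x)=x\in\mathcal A$, or $x$ is irrational with conjugates $\pm x$ and $\tau(x)=0$. Consequently,
\begin{equation}\label{trace}
x^2\in\mathcal A\ \Longrightarrow\ \tau(x)\in\mathcal A,\qquad\quad
x^2\in\mathcal A\setminus(1+4\mathcal A)\ \Longrightarrow\ \tau(x)\in2\mathcal A .
\end{equation}
We apply $\tau$ to (\ref{order2}).
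\begin{itemize}
\item By (\ref{z}) and (\ref{trace}), $\tau(2z-2\gamma^2h\eps_b)\in2\mathcal A$.
\item Equation (\ref{order1}) says that $\sum\pm\eta h=0$. Hence $\sum\eta h^2$ is an even integer, and $3\gamma^2\sum\eta h^2\in2\mathcal A$.
\item If $e_j=1$, one of $h_{j-1},h_j$ is odd and the other is even. By (\ref{r}), the corresponding values of $r^2$ are congruent modulo $4\mathcal A$ to $0$ or $-1$, and to $0$ or $1$, respectively. Thus $(r_{j-1}r_j)^2$ is congruent to $0$ or $-1$, and $\tau(r_{j-1}r_j)\in2\mathcal A$.
\end{itemize}
The integer $\pm(1-e_1)\pm(1-e_M)$ is therefore even, which means that $e_1=e_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Suppose first that $\gamma$ is a quotient of odd integers. Since $s=\rho_1$, Lemma \ref{lem-bound} shows that $Z_\gamma\neq\C^2$. So $Z_\gamma$ is a finite union of points and irreducible curves. Let $X$ be one of the curves. We use Liouville's theorem in the following form: a polynomial that is bounded on an irreducible affine curve is constant on it.

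The polynomial $\rho_1-\rho_M$ is bounded on $X$. Otherwise it would tend to infinity along a regular sequence, contrary to (\ref{regular}) and Lemma \ref{lem-ends}. Hence it equals a constant $\kappa$ on $X$. We show that $\kappa=0$.

Suppose that $X$ contains a regular sequence with $e_1=0$. Then $e_M=0$ and $h_1=h_{M-1}=0$, so $r_1=r_{M-1}=0$. By (\ref{id1}),
$$
\rho_1=\frac{R_1}{E-\rho_1}\to0,\qquad \rho_M=\frac{R_{M-1}}{E-\rho_M}\to0,
$$
and $\kappa=0$. If there is no such sequence, then $s-E$ is bounded on $X$ and hence constant. In that case $X$ is a line containing a point with $s=0$. All $\rho_n$ vanish at that point, so again $\kappa=0$.

We conclude that $Y_\gamma:=Z_\gamma\setminus\{\rho_1=\rho_M\}$ is finite for every quotient $\gamma$ of odd integers. Now define
$$
\Gamma_N:=\{\gamma\in\C:\ Y_\gamma\mbox{ is infinite}\}.
$$
The sets $Y_\gamma$ are the fibers of the projection of a locally closed algebraic subset of $\C^3$ to the $\gamma$-line. By Chevalley's theorem, the set of points with a fiber of positive dimension is constructible. Thus $\Gamma_N$ is finite or has finite complement. It omits infinitely many rationals, so it is finite. It is invariant under all automorphisms of $\C$ fixing $i$, so its elements are algebraic. By Lemma \ref{lem-shoot}, distinct asymmetric states give distinct points of $Y_\gamma$, and the theorem follows.
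\end{proof}

\begin{remark}
For $\gamma\notin\Gamma_N$, no branch of asymmetric states can bifurcate from a PT-symmetric branch as $E$ varies. Moreover, every state with sufficiently large $E$ is PT-symmetric. For these $\gamma$, this proves the absence of off-center branches observed numerically in \cite[Remark 7]{KPT}.
\end{remark}

\subsection{Stationary states: classification at infinity}

From now on $\gamma$ and $\delta=1/E$ are real. As in \cite{KPT}, the substitution ${\bf w}=\sqrt E\,{\bf W}$ leads to
\begin{equation}\label{scaled}
(1-|W_n|^2)W_n=\delta\left(W_{n+1}+W_{n-1}+i\gamma\eps_nW_n\right),\qquad n\in\Omega .
\end{equation}
We allow $\Omega=S_N$ or $\Omega=\N=\{1,2,\dots\}$ and set $W_n=0$ outside $\Omega$. A gap of $\ell$ sites can carry a current of order $\delta^\ell$ only, and this current must balance the net gain on its left. To make this precise, we use a Lyapunov--Schmidt reduction of the kind developed for conservative lattices in \cite{PKF}.

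A \emph{configuration} consists of excited sites $n_1<\dots<n_K$ in $\Omega$ and phase differences $\theta_1,\dots,\theta_{K-1}\in\R/2\pi\Z$. With ${\bf e}_n$ denoting the unit vectors, put
$$
\ell_j:=n_{j+1}-n_j-1,\qquad \phi_j:=\theta_1+\dots+\theta_{j-1},\qquad {\bf W}^0:=\sum_{j=1}^Ke^{i\phi_j}{\bf e}_{n_j}.
$$
We look for ${\bf W}\in l^2(\Omega)$ with $W_{n_j}=A_je^{i\phi_j}$ and $A_j>0$. At the sites $n_j$ we impose only the real part of (\ref{scaled}) multiplied by $e^{-i\phi_j}$. At the other sites we impose (\ref{scaled}) in full.

At $\delta=0$ and ${\bf W}={\bf W}^0$, the Jacobian of this system is diagonal with entries $-2$ and $1$. By the implicit function theorem and compactness in $\theta$, for small $|\delta|$ there is exactly one solution within a fixed small distance of ${\bf W}^0$. It is real analytic in $(\theta,\delta)$. We call it the \emph{relaxed solution} and define
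$$
\Phi_n:={\rm Im}(\bar W_nW_{n+1})+\gamma\sum_{j=1}^n\eps_j|W_j|^2,\qquad F_j(\theta,\delta):=\Phi_{n_j}.
$$
For $\delta\neq0$, the imaginary part of (\ref{scaled}) multiplied by $\bar W_n$ says that $\Phi_n=\Phi_{n-1}$. This already holds at the empty sites, and $\Phi_0=0$. Hence the relaxed solution satisfies (\ref{scaled}) for all $n<n_{k+1}$ if and only if
\begin{equation}\label{F}
F_1=\dots=F_k=0 .
\end{equation}

Let $F_j^{(k)}(\theta_1,\dots,\theta_{k-1},\delta)$ be the same functions for the configuration truncated to the sites $n_1,\dots,n_k$ and placed on $\Omega=\N$. For that configuration, $\Phi_n$ is constant for $n\geq n_k$. Letting $n\to\infty$, we obtain
\begin{equation}\label{total}
F_k^{(k)}=\gamma\sum_{n\geq1}\eps_n|W_n|^2 .
\end{equation}

\begin{lemma}\label{lem-local}
For $1\leq j\leq k<K$, uniformly in $\theta$,
\begin{equation}\label{local}
F_j=F_j^{(k)}+O(\delta^{n_{k+1}-n_j-1}),\qquad
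F_k=F_k^{(k)}+\delta^{\ell_k}\sin\theta_k+O(\delta^{\ell_k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Put $m:=n_{k+1}$ and let ${\bf D}$ be the full relaxed solution minus the truncated one. The two satisfy the same equations for $n<m$. Subtracting these equations gives
$$
|D_n|\leq C|\delta|\left(|D_{n-1}|+|D_{n+1}|\right),\qquad n<m .
$$
Since ${\bf D}$ is bounded, iteration yields $\sup_{j\leq n}|D_j|=O(\delta^{m-n})$. The function $F_j$ involves only sites $n\leq n_j+1$, so the first estimate follows.

Next, $D_m=e^{i\phi_{k+1}}+O(\delta)$, and (\ref{scaled}) gives $D_n=\delta D_{n+1}+O(\delta^{m-n+1})$ for $n_k<n<m$. Thus $D_{n_k+1}=\delta^{\ell_k}e^{i\phi_{k+1}}+O(\delta^{\ell_k+1})$. Finally,
$$
F_k-F_k^{(k)}={\rm Im}(\bar W_{n_k}D_{n_k+1})+O(\delta^{\ell_k+1}),
$$
which gives the second estimate.
\end{proof}

The branches will be labelled by \emph{words} $\sigma=(n_1,\dots,n_k;\vartheta_1,\dots,\vartheta_{k-1})$, which record excited sites and limiting phase differences. We define \emph{admissible} words by induction on the length $k$. Each of them comes with an analytic solution $\theta^\sigma(\delta)$ of $F_1^{(k)}=\dots=F_{k-1}^{(k)}=0$ such that $\theta^\sigma(0)=\vartheta$, and with its \emph{net gain}
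$$
f_\sigma(\delta):=F_k^{(k)}(\theta^\sigma(\delta),\delta).
$$
All words of length one are admissible. Let $\sigma$ be admissible of length $k$, and let $\sigma'$ be obtained by appending $n_{k+1}>n_k$ and $\vartheta_k$. We call $\sigma'$ \emph{balanced} if
\begin{equation}\label{balance}
f_\sigma(\delta)=-\delta^{\ell_k}\sin\vartheta_k+O(\delta^{\ell_k+1}).
\end{equation}
A balanced word is \emph{admissible} if $\cos\vartheta_k\neq0$, and \emph{critical} otherwise. Part (ii) of the next lemma, with $\Omega=\N$ and $K=k+1$, supplies $\theta^{\sigma'}$ and completes the definition.

\begin{lemma}\label{lem-extend}
Let $\sigma$ be admissible of length $k$ and let $\sigma'$ extend it by one site. Consider configurations whose first $k+1$ sites are those of $\sigma'$.
\begin{itemize}
\item[(i)] If (\ref{F}) holds along a sequence with $0\neq\delta\to0$ and $\theta_j\to\vartheta_j$ for $j\leq k$, then $\sigma'$ is balanced.
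\item[(ii)] Suppose that $\sigma'$ is admissible and that each $\theta_j$ with $j>k$, if any, is set equal to a fixed one of the variables $\theta_1,\dots,\theta_k$. Then (\ref{F}) has an analytic solution $\theta(\delta)$ with $\theta(0)=\vartheta$. For small $\delta\neq0$, it is the only solution in a fixed neighborhood of $\vartheta$.
\end{itemize}
\end{lemma}

\begin{proof}
An analytic function of order $O(\delta^p)$ is $\delta^p$ times an analytic function. So the estimates (\ref{local}) can be differentiated in $\theta$, also after the identifications in (ii). We apply them with $k$ replaced by $i$ and note that $F_j^{(i)}$ does not depend on $\theta_i$. This shows that
$$
B_{ji}:=\delta^{\,n_j+1-n_{i+1}}\,\frac{\partial F_j}{\partial\theta_i},\qquad 1\leq i,j\leq k,
$$
is analytic for $i\geq j$, with $B_{jj}=\cos\theta_j+O(\delta)$. For $i<j$ the exponent is positive, so $B_{ji}$ is analytic and $O(\delta)$. Hence $B$ is upper triangular at $\delta=0$.

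Put $m:=n_{k+1}$ and substitute $\theta_i=\theta_i^\sigma(\delta)+\delta^{m-n_{i+1}}\xi_i$ for $i<k$. Then
$$
H_j:=\delta^{\,n_j+1-m}F_j=\beta_j+\sum_{i<k}\tilde B_{ji}\xi_i,\qquad 1\leq j\leq k .
$$
Here $\beta_j$ is the value of $H_j$ at $\xi=0$, and $\tilde B$ is the mean of $B$ over the segment from $0$ to $\xi$. By (\ref{local}) and the definition of $\theta^\sigma$, the function $\beta_j$ is analytic for $j<k$, whereas
$$
\beta_k=\delta^{-\ell_k}f_\sigma(\delta)+\sin\theta_k+O(\delta)
$$
with an analytic remainder.

In case (i), the block $(\tilde B_{ji})_{i,j<k}$ has a bounded inverse along the sequence, because $\cos\vartheta_j\neq0$ for $j<k$. The first $k-1$ equations therefore give $\xi=O(1)$. The last equation then gives $\delta^{-\ell_k}f_\sigma\to-\sin\vartheta_k$. Since $f_\sigma$ is analytic, this is (\ref{balance}).

In case (ii), $H$ is analytic in $(\xi,\theta_k,\delta)$. At $\delta=0$ we have $H_k=\sin\theta_k-\sin\vartheta_k$, and the other equations form an invertible linear system for $\xi$. So $H$ has a zero with $\delta=0$ and $\theta_k=\vartheta_k$. The Jacobian in $(\xi,\theta_k)$ at this zero is upper triangular with diagonal $\cos\vartheta_1,\dots,\cos\vartheta_k$. The implicit function theorem gives the required solution.

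If $\theta$ and $\theta'$ are two solutions of (\ref{F}) near $\vartheta$, then the mean of $B$ over the segment between them annihilates the vector with entries $\delta^{n_{i+1}}(\theta_i-\theta_i')$. This mean is close to the invertible matrix $B(\vartheta,0)$, so $\theta=\theta'$.
\end{proof}

An admissible word of length $k+1\geq2$ is \emph{closed} if $n_k+n_{k+1}=2N+1$. Let $\nu_N(\gamma)$ be the number of closed words. Condition (\ref{balance}) involves finitely many Taylor coefficients, so the closed words are found in finitely many steps.

\begin{theorem}\label{thm-class}
Let $N\geq1$.
\begin{itemize}
\item[(a)] For $0<|\gamma|<1$, each closed word $(n_1,\dots,n_{k+1};\vartheta_1,\dots,\vartheta_k)$ generates a branch of PT-symmetric states of (\ref{stat}), analytic in $E$ for large $E$. Its excited sites are $n_1,\dots,n_k$ and their mirror images, and its first $k$ phase differences tend to $\vartheta_1,\dots,\vartheta_k$. Different words give different branches.
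\item[(b)] There is a finite set $\Sigma_N$ of algebraic numbers such that, for $\gamma\in(-1,1)\setminus\Sigma_N$ and all sufficiently large $E$, these $\nu_N(\gamma)$ states are the only states of (\ref{stat}).
\item[(c)] For $|\gamma|>1$, there are no states with sufficiently large $E$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Existence.} Take $\Omega=S_N$, $K=2k$, and
\begin{equation}\label{mirror}
n_{2k+1-j}=2N+1-n_j,\qquad \theta_{2k-j}=\theta_j .
\end{equation}
Then $\phi_{2k+1-j}=\phi_{2k}-\phi_j$, and uniqueness of the relaxed solution gives ${\bf W}=e^{i\phi_{2k}}P\bar{\bf W}$. Lemma \ref{lem-extend}(ii) solves (\ref{F}). Since $n_{k+1}>N$, equation (\ref{scaled}) holds for $n\leq N$, and by symmetry for all $n\in S_N$. Different words give different limits ${\bf W}^0$. This proves (a).

\medskip
{\bf Completeness among PT-symmetric states.} Assume that
\begin{equation}\label{noncrit}
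\begin{array}{c}
\mbox{no critical word with sites $n_1,\dots,n_{k+1}$ satisfies}\\
n_{k+1}\leq N\quad\mbox{or}\quad n_k+n_{k+1}=2N+1 .
\end{array}
\end{equation}
Suppose that there is a sequence of PT-symmetric states with $E\to\infty$, none of which lies on the branches of (a). Pass to a regular subsequence along which the phase differences between consecutive excited sites converge. By Lemma \ref{lem-bound}, the rescaled states are eventually relaxed solutions for a nonempty configuration satisfying (\ref{mirror}). They also satisfy (\ref{F}).

Apply Lemma \ref{lem-extend}(i) successively to the initial segments of lengths $2,\dots,k+1$ of the limiting word. Each is balanced, and hence admissible by (\ref{noncrit}). The last one is closed. By the uniqueness in Lemma \ref{lem-extend}(ii), the states eventually lie on its branch, a contradiction.

\medskip
{\bf Condition (\ref{noncrit}) fails for finitely many $\gamma$ only.} We first claim that the Taylor coefficients of $\theta^\sigma-\vartheta$ and of $f_\sigma/\gamma$ are polynomials over $\Q$ in
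$$
\gamma,\qquad \sin\vartheta_j,\qquad \cos\vartheta_j,\qquad 1/\cos\vartheta_j ,
$$
and that these polynomials depend only on the sites of $\sigma$. Indeed, each Taylor coefficient in $\delta$ of a relaxed solution has finite support. Its real and imaginary parts are polynomials over $\Q$ in $\gamma$, $\sin\theta_j$, and $\cos\theta_j$, since only divisions by $2$ occur in the recursion. Solving $H=0$ in Lemma \ref{lem-extend} order by order requires, in addition, only division by the numbers $\cos\vartheta_j$. The claim follows by induction on the length of $\sigma$, using (\ref{total}).

For fixed sites, criticality is therefore expressed by finitely many polynomial equations and inequations over $\Q$ in $\gamma$, $\sin\vartheta_j$, and $\cos\vartheta_j$. Finitely many sets of sites occur in (\ref{noncrit}). By the Tarski--Seidenberg theorem, the set of $\gamma$ violating (\ref{noncrit}) is a finite union of intervals and algebraic points. It remains to show that it contains no transcendental number.

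Let $\gamma$ be transcendental. The order of vanishing at $\gamma=0$ is a valuation of the field $\Q(\gamma)$. A valuation extends to any larger field, so there is a valuation $v$ of $\R$, trivial on $\Q$, with $v(\gamma)>0$. Suppose that $\sigma$ is admissible of length $k$ and $v(\sin\vartheta_j)>0$ for $j<k$. Then $v(\cos\vartheta_j)=0$ for $j<k$. By the claim, all Taylor coefficients of $f_\sigma$ have positive valuation. Every balanced extension thus has $v(\sin\vartheta_k)>0$, so that $\sin\vartheta_k\neq\pm1$. By induction there are no critical words.

Let $\Sigma_N$ consist of $0$, the set $\Gamma_N$, and the values violating (\ref{noncrit}). Theorem \ref{thm-rigid} excludes asymmetric states for large $E$, and (b) follows.

\medskip
{\bf Nonexistence for $|\gamma|>1$.} Along a regular sequence of states, all $r_n$ are real. At the first excited site we have $h_n^2=1$, so (\ref{r}) gives $\gamma^2\leq1$. This proves (c).
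\end{proof}

\subsection{Stationary states: number of branches}

The first terms of the net gain can be computed for every admissible word. This makes the recursion explicit for gaps of at most two sites.

\begin{theorem}\label{thm-count}
Let $0<|\gamma|<1$ and let $\sigma$ be an admissible word of length $k$.
\begin{itemize}
\item[(a)] If $k$ is odd, then $\sigma$ has exactly two balanced extensions. Both are admissible, and they are given by $\ell_k=0$ and $\sin\vartheta_k=-\gamma\eps_{n_k}$.
\item[(b)] If $k$ is even, then $f_\sigma=2\gamma Q_\sigma\delta^2+O(\delta^3)$ with
\begin{equation}\label{Q}
Q_\sigma=-\chi+2\sum_{\ell_j=1}\eps_{n_j+1}\cos\vartheta_j
+\sum_{\ell_j=0}\eps_{n_j+1}\cos\vartheta_j\,(\cos\vartheta_{j-1}-\cos\vartheta_{j+1}).
\end{equation}
The sums run over even $j<k$, and $\chi$ is $1$ if $n_1=1$ and $0$ otherwise. Thus (\ref{balance}) reads $\sin\vartheta_k=0$ for $\ell_k\leq1$, and $\sin\vartheta_k=-2\gamma Q_\sigma$ for $\ell_k=2$. For $\ell_k\geq3$, it requires $Q_\sigma=0$.
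\item[(c)] We have $L_N\leq\nu_N(\gamma)\leq U_N$, where
$$
\sum_{N\geq1}L_Nx^N=\frac{2x+4x^2}{(1-x)(1-4x^2-4x^3)},\qquad
\sum_{N\geq1}U_Nx^N=\frac{2x+2x^2}{(1-x)(1-x-4x^2)} .
$$
In particular, there are positive absolute constants $c_\pm$ such that
$$
c_-\lambda_-^N\leq\nu_N(\gamma)\leq c_+\lambda_+^N,
$$
where $\lambda_-\approx2.383$ is the real root of $\lambda^3=4\lambda+4$ and $\lambda_+=(1+\sqrt{17})/2\approx2.562$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{total}), $f_\sigma(0)=\gamma\sum_{j\leq k}\eps_{n_j}$. Suppose inductively that the sites of $\sigma$ are paired into dimers, that is, $n_{2i}=n_{2i-1}+1$. For odd $k$, we get $f_\sigma(0)=\gamma\eps_{n_k}\neq0$. Condition (\ref{balance}) then gives (a) and continues the pairing.

Let $k$ be even and consider the relaxed solution that defines $f_\sigma$. Put $y_n=|W_n|^2$ at empty sites and $y_n=1-|W_n|^2$ at excited sites. At every site,
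$$
y_n-y_n^2=\delta\,{\rm Re}\left(\bar W_nW_{n+1}+\bar W_{n-1}W_n\right).
$$
The alternating sum of the right-hand sides vanishes, so $\sum\eps_ny_n=\sum\eps_ny_n^2$. With $r_n:={\rm Re}(\bar W^0_nW^0_{n+1})$, we obtain
\begin{align*}
\frac{f_\sigma}{\gamma}&=2\sum_{\rm empty}\eps_ny_n-\sum_{n\geq1}\eps_ny_n^2\\
&=\delta^2\Big[2\sum_{\rm empty}\eps_n|W^0_{n-1}+W^0_{n+1}|^2-\sum_{\rm excited}\eps_n(r_{n-1}+r_n)^2\Big]+O(\delta^3).
\end{align*}
We expand the squares. Every cluster has even length, so its two neighbors have opposite signs $\eps_n$. The diagonal terms of the first sum therefore cancel, except that $-1$ remains if a cluster starts at $n=1$. Its cross terms come from interior gaps of one site. The diagonal terms of the second sum cancel in pairs, and its cross terms come from adjacent dimers. Collecting these terms gives (\ref{Q}).

To prove (c), we read the left half $\{1,\dots,N\}$ of the chain from left to right. By (a), it consists of empty sites and dimers, possibly followed by one excited site at $n=N$. Each excited site accounts for one phase, which has at most two values. We give the weight $x$ to an empty site and $2x$ to an excited site, and remove the pattern with no excited sites. The result is
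$$
\frac{1+2x}{1-x-4x^2}-\frac1{1-x}=\sum_{N\geq1}U_Nx^N .
$$

For the lower bound, we keep only patterns with all $\ell_j\leq1$. By (a) and (b), each phase then has exactly two admissible values. Such a pattern starts with any number of empty sites. It continues with any number of blocks, each a dimer followed by at most one empty site. Since a central gap has even length, it ends at $n=N$ with a single excited site or a dimer. These three parts give the factors $(1-x)^{-1}$, $(1-4x^2-4x^3)^{-1}$, and $2x+4x^2$.

Each generating function has a unique pole of least modulus. These poles are simple and lie at $1/\lambda_-$ and $1/\lambda_+$, which gives the growth rates.
\end{proof}

\begin{remark}
Suppose that $n_1=1$. Then $Q_\sigma$ is an odd integer plus an even multiple of $\sqrt{1-\gamma^2}$. If this square root is irrational, then $Q_\sigma\neq0$. The admissible words that start at the end of the chain then have no gaps longer than two sites, and (\ref{Q}) describes them completely.
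\end{remark}

\subsection{Examples}

We list the PT-symmetric states for $N\leq4$, $0<|\gamma|<1$, and large $E$. By Theorem \ref{thm-count}, condition (\ref{noncrit}) holds in all these cases except for $N=3$ and $|\gamma|=\frac12$. For $\gamma\notin\Gamma_N$ there are no other states. A pattern is written as the set of excited sites in the left half of the chain.

For $N=1$ and $N=2$, only the central clusters occur. They give $2$ and $6$ states, in agreement with \cite{KPT,PZK}.

For $N=3$, the central clusters give $14$ states. The only other pattern is $\{1,2\}$, with a central gap of two sites and $Q_\sigma=-1$. The phase across this gap satisfies $\sin\vartheta_2=2\gamma$. Hence
$$
\nu_3(\gamma)=18\quad\mbox{for }0<|\gamma|<\tfrac12,\qquad\quad
\nu_3(\gamma)=14\quad\mbox{for }\tfrac12<|\gamma|<1 .
$$
In particular, twelve PT-symmetric branches have large $|w_1|$ at $\gamma=0.25$, where eight were reported in \cite{KPT}. All twelve satisfy $|w_1|^2=E\pm\sqrt{1-\gamma^2}+o(1)$, so they are hard to tell apart by this amplitude.

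For $N=4$, the central clusters give $30$ states. The pattern $\{1,2,4\}$ has a gap of one site and gives $8$ states. The pattern $\{2,3\}$ has a central gap of two sites with $Q_\sigma=0$ and gives $4$ states. The pattern $\{1,2\}$ has a central gap of four sites with $Q_\sigma=-1$ and gives none. Thus $\nu_4(\gamma)=42$.

\section{PT-symmetric defects in the infinite lattice}

The construction also applies when the chain is embedded in a conservative lattice. The stationary equation is then
\begin{equation}\label{defect}
Ew_n=w_{n+1}+w_{n-1}+i\gamma\eps_n\chi_{n\in S_N}w_n+|w_n|^2w_n,\qquad n\in\Z ,
\end{equation}
where $\chi_{n\in S_N}$ is the indicator of $S_N$. Theorem 5 and Remark 8 of \cite{KPT} give $2^{N+1}-2$ discrete solitons whose excited sites lie in $S_N$. The numbers $L_N=2,6,14,38,86,214,\dots$ are larger for every $N\geq4$.

\begin{theorem}\label{thm-defect}
For $0<|\gamma|<1$ and sufficiently large $E$, equation (\ref{defect}) has at least $L_N$ gauge-inequivalent PT-symmetric solutions in $l^2(\Z)$ whose excited sites lie in $S_N$. They depend analytically on $E$.
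\end{theorem}

\begin{proof}
We repeat the reduction of Section 3.2 with $\eps_n$ replaced by $\eps_n\chi_{n\in S_N}$, and with $\Omega=\Z$ for both the full and the truncated configurations. The sum in $\Phi_n$ is empty for $n\leq0$. For $n<n_1$, the quantity $\Phi_n$ is constant and tends to zero as $n\to-\infty$, so it vanishes as before. Lemmas \ref{lem-local} and \ref{lem-extend} hold with the same proofs, and now
$$
f_\sigma=\gamma\sum_{n\in S_N}\eps_n|W_n|^2 .
$$
Consider words whose sites lie in $S_N$ and are paired into dimers. For odd $k$, we again have $f_\sigma(0)=\gamma\eps_{n_k}$. For even $k$, we have $|W_n|^2=O(\delta^2)$ at empty sites and $|W_n|^2=1-\delta(r_{n-1}+r_n)+O(\delta^2)$ at excited sites. The terms of order $1$ and $\delta$ cancel in the alternating sum over each cluster, so $f_\sigma=O(\delta^2)$.

Hence the $L_N$ closed words with all $\ell_j\leq1$ remain admissible. The existence part of the proof of Theorem \ref{thm-class} turns them into distinct solutions of (\ref{defect}).
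\end{proof}

\section{Conclusion}

Outside a finite set of values of $\gamma$, every family of stationary states of the alternating PT-dNLS chain is PT-symmetric, and the states of large amplitude correspond one-to-one to closed words. For long chains, the single-cluster branches form an exponentially small fraction of these states. Additional thresholds appear inside the interval $|\gamma|<1$, the first being $|\gamma|=\frac12$ for six sites.

Several questions remain open. We do not know whether $\Gamma_N$ contains any nonzero real number. The exact growth rate of $\nu_N(\gamma)$ depends on cancellations in the net gain at all orders. The proof of Theorem \ref{thm-rigid} uses the polynomial structure of the finite chain and does not extend directly to solitons on $\Z$. Finally, the stability of the states with several clusters has not been studied here.

\end{document}
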